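\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\bP{\mathbf{P}}
\def\cA{\mathcal{A}}
\def\bA{\overline{\mathcal{A}}}
\def\Wr{\operatorname{Wr}}
\def\ep{\varepsilon}

\title{Minimal Spheres with Planar Ends and Prescribed Normals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We count complete immersed minimal surfaces of genus zero in $\R^3$ with embedded
ends, some or all of them planar, when the flux vectors and limit normals are
prescribed and generic. If all $n$ ends are planar, we prescribe $n-1$ normals and
obtain an explicit formula for the number of solutions. For $n=4,5,\ldots$ it gives
$2,0,36,0,3510,20160,\ldots$, and it vanishes only for $n=5$ and $n=7$. We also find
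the generating function for surfaces with both catenoidal and planar ends. The first
count is applied to Willmore spheres with prescribed tangent planes at their point of
highest multiplicity.
\end{abstract}

\section{Introduction}

We study complete conformal minimal immersions
$X\colon\overline{\C}\setminus\{q_1,\ldots,q_n\}\to\R^3$ of finite total curvature
with embedded ends, so that $\partial X$ has a double pole at each $q_j$. We call
them \emph{$n$-noids}. The ends are labelled, and $n$-noids which differ by a
translation and a change of parameter are identified. Each end has a limit normal
$v_j$ and a flux vector $F_j=4\pi a_jv_j$, and the flux vectors add up to zero. The
end is \emph{catenoidal} if its weight $a_j$ is not zero, and \emph{planar} otherwise.
The inverse problem of the flux is this:

\medskip
\emph{Given unit vectors $v_j$ and real numbers $a_j$ with $\sum a_jv_j=0$, is there
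an $n$-noid with these normals and weights, and how many are there?}
\medskip

Kato, Umehara and Yamada \cite{KUY1} posed the existence question for non-zero
weights, and mention a similar question of Kusner. They reduced it to algebraic
equations, obtained the sharp upper bound $4$ for $n=4$, and proved in \cite{KUY2}
that a solution exists for almost all data. Data with a zero weight have measure
zero, so this theorem says nothing about planar ends.

The case of planar ends is important because, by a theorem of Bryant \cite{B1}, the
inversions of $n$-noids with only planar ends are exactly the non-round Willmore
spheres. Such $n$-noids exist for $n=4$, $n=6$ and $n\geq8$, and not for
$n=2,3,5,7$; see \cite{B2,B3,KS,PX,He}. Their limit normals determine the Morse index
of the Willmore sphere \cite{HM}, and cannot lie on a great circle \cite{HKM}. We know
of no result, for general $n$, on how many of these normals can be prescribed or on
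the number of surfaces which realize them.

Theorems~\ref{thm1} and~\ref{thm2} answer these questions for generic data with any
number of planar ends. The difficulty is that the algebraic equations also have
degenerate solutions of high multiplicity, in which some planar ends have shrunk
away. We compute these multiplicities by giving the lost ends a small flux and
describing the resulting surfaces as trees of bubbles. Counting solutions by making
some of the data small is familiar from the scattering equations \cite{CHY}, and the
use of a balance of forces with the implicit function theorem is in the spirit of
Traizet \cite{T}.

We call data \emph{generic} if they avoid the zero set of a certain non-zero
polynomial. For real data this is a polynomial in the flux vectors and in the
stereographic projections of the normals at the planar ends. A solution of a square
system is \emph{simple} if the Jacobian does not vanish there.

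\section{Statement of results}

Let $C(x)=\sum C_jx^j=1+xC(x)^2$ be the generating function of the Catalan numbers,
and put
\begin{equation}\label{E}
E(t)=(1-t)^5\exp\Bigl(3t+t^2+\frac{2t}{1-t}\Bigr)
=\exp\Bigl(\frac{t^2}2+\sum_{j\geq3}\Bigl(2-\frac5j\Bigr)t^j\Bigr).
\end{equation}
If all ends are planar, multiplication of $\partial X$ by a non-zero complex number
gives another $n$-noid with the same normals. We call these two
\emph{proportional}.

\begin{thm}\label{thm1}
Let $n\geq4$. For generic $v_1,\ldots,v_n$ there is no $n$-noid with only planar ends
and with these normals. For generic $v_1,\ldots,v_{n-1}$, the number of $n$-noids
with only planar ends and with these normals at the first $n-1$ ends is, up to
proportionality,
\begin{equation}\label{w}
w_n=\frac{3\,(n-2)!}{n-1}\,[t^{n-4}]\,\frac{E(t)^{n-1}}{(1+t^3)^2}.
\end{equation}
This number is positive unless $n=5$ or $n=7$.
\end{thm}

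\begin{Remark}
For $n=4,\ldots,10$ we get $w_n=2,\,0,\,36,\,0,\,3510,\,20160,\,773640$. Bryant's
non-existence theorem is not used in the proof, so the two zeros are an independent
check of \eqref{w}.
\end{Remark}

An $n$-noid cannot have exactly one catenoidal end, since $\sum F_j=0$.

\begin{thm}\label{thm2}
Let $n=c+k$, where $c\geq2$. Prescribe non-zero flux vectors $F_1,\ldots,F_c$ with
zero sum, normals $v_j=\pm F_j/|F_j|$ for $j\leq c$, and normals
$v_{c+1},\ldots,v_n$ at $k$ planar ends, all $n$ normals being distinct. For generic
data and any choice of signs, the number $N(c,k)$ of $n$-noids is given by
\begin{equation}\label{N}
\sum_{k\geq0}N(c,k)\frac{y^k}{k!}
=\bigl((1-t)E(t)\bigr)^{c-1}\,C^{(c-2)}(t-t^2),\qquad t=yE(t),
\end{equation}
where $C^{(j)}$ is the $j$-th derivative. This number is positive unless
$(c,k)=(2,1)$.
\end{thm}

\begin{Remark}
For $k=0,1,\ldots$ we get $N(2,k)=1,0,1,2,33,240,\ldots$ and
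$N(3,k)=1,2,10,70,\ldots$. The value $N(4,0)=4$ agrees with \cite{KUY1}. For $c=2$
our assumption means $v_2=-v_1$; the case $v_2=v_1$ is not treated here.
\end{Remark}

\begin{thm}\label{thm3}
Let $n\geq4$. Consider Willmore spheres in $\R^3\cup\{\infty\}$ of energy $4\pi n$
with $n$ labelled sheets through the origin. Those with prescribed generic oriented
tangent planes to $n-1$ of the sheets form exactly $w_n$ connected families of real
dimension five.
\end{thm}

\section{Preliminaries on Cauchy matrices}

For $u,v\in\C^2$ put $[u,v]=u_1v_2-u_2v_1$ and
\[
\Phi(u,v)=\bigl(u_2v_2-u_1v_1,\ \sqrt{-1}\,(u_2v_2+u_1v_1),\ u_1v_2+u_2v_1\bigr).
\]
This identifies the symmetric square of $\C^2$ with $\C^3$, and $u\mapsto\Phi(u,u)$
parametrizes the null conic. Lifting the polynomial null vector
$\prod(z-q_j)^2\,\partial X/\partial z$, we obtain the spinor representation
\cite{KS,KUY1}
\begin{equation}\label{spinor}
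X=\operatorname{Re}\int\Phi(s,s)\,dz,\qquad
s(z)=\sum_j\frac{b_j\lambda_j}{z-q_j},\qquad b_j\neq0,\quad 0\neq\lambda_j\in\C^2.
\end{equation}
The map $X$ is an immersion if and only if the \emph{spinor} $s$ has no zeros, where
a zero at $\infty$ means $\sum b_j\lambda_j=0$. Then the Gauss map $g=s_1/s_2$ has
degree $n-1$, and $v_j$ is the class of $\lambda_j$ in $\bP^1=S^2$. Put
\begin{equation}\label{A}
A_{ij}=\frac{b_ib_j}{q_i-q_j},\qquad A_{ii}=0,\qquad \mu_i=\sum_jA_{ij}\lambda_j,
\end{equation}
or briefly $\mu=A\lambda$. Thus $\mu_j/b_j$ is the constant term of $s$ at $q_j$, and
the residue of $\Phi(s,s)$ there is $2\Phi(\lambda_j,\mu_j)$. For $|\lambda_j|=1$ and
$\lambda_j^*=(-\bar\lambda_{j,2},\bar\lambda_{j,1})$ we have
$\Phi(\lambda_j,\lambda_j^*)=v_j$. So $X$ is single-valued with weights $a_j$ exactly
when
\begin{equation}\label{main}
(A\lambda)_j=a_j\lambda_j^*,\qquad 1\leq j\leq n.
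\end{equation}
These are the equations of \cite{KUY1}. From now on $\lambda$ and $\mu$ are arbitrary
complex data.

Let $\cA_S$ be the set of matrices \eqref{A} indexed by a set $S$; we write $\cA_n$
if $S=\{1,\ldots,n\}$. We call them \emph{Cauchy matrices}. We have
$1/A_{ij}=[\sigma_i,\sigma_j]$ with $\sigma_j=(q_j,1)/b_j$. Hence $A$ determines the
$\sigma_j$ up to ${\rm SL}(2,\C)$, which acts by changes of the parameter $z$. So
$\cA_n$ is smooth and irreducible of dimension $2n-3$, and $n$-noids correspond
bijectively to solutions $A\in\cA_n$ of \eqref{main} whose spinor has no zeros.

Multiplying $\lambda_j$ by a constant and dividing the $j$-th row and column of $A$
by it does not change $s$. We call this a \emph{rescaling}. One end, denoted by $*$,
may be placed at $\infty$. Then
\begin{equation}\label{infty}
s(z)=\lambda_*+\sum_{i\neq*}\frac{b_i\lambda_i}{z-q_i},\qquad A_{i*}=b_i.
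\end{equation}

For every skew-symmetric $A$, the vector $\mu=A\lambda$ lies in
\[
V_\lambda=\Bigl\{\mu:\ \sum_j\Phi(\lambda_j,\mu_j)=0\Bigr\}.
\]
This \emph{balance} condition says that $\sum[\ell,\lambda_j][\ell,\mu_j]=0$ for all
$\ell\in\C^2$. If the $\lambda_j$ span $\C^2$, then $\dim V_\lambda=2n-3$.

The \emph{graph} of $A$ has an edge $ij$ whenever $A_{ij}\neq0$. Suppose that a set
$I$ of vertices is joined to at most one outside vertex $v$. The balance for
$A|_{I\cup v}$ gives
\begin{equation}\label{branch}
\sum_{i\in I}[\lambda_v,\lambda_i][\lambda_v,\mu_i]=0,\qquad\text{and}\qquad
A|_{I\cup v}\,\lambda=0\ \text{ if }\mu_i=0\text{ for all }i\in I.
\end{equation}
A \emph{block} is a maximal $2$-connected subgraph, or an edge which lies on no
cycle. Removing end blocks one at a time, we see from \eqref{branch} that
\begin{equation}\label{blocks}
A\lambda=0\quad\text{implies}\quad A|_Q\,\lambda=0\ \text{ for every block }Q.
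\end{equation}
The closure $\bA_n$ of $\cA_n$ in the space of matrices is an affine cone.

\begin{lem}\label{L1}
If $A\in\bA_n$, then $A|_Q\in\cA_Q$ for every block $Q$ of its graph.
\end{lem}

\begin{proof}
For a Cauchy matrix with $q_v=\infty$ we have $A_{iv}A_{jv}/A_{ij}=q_i-q_j$. Hence
\[
\frac{A_{j_1v}A_{j_mv}}{A_{j_1j_m}}
=\sum_{l=1}^{m-1}\frac{A_{j_lv}A_{j_{l+1}v}}{A_{j_lj_{l+1}}}.
\]
Let Cauchy matrices tend to $A$, and let $v,j_1,\ldots,j_m$ be a cycle in the graph
of $A$. The right side stays bounded, so $j_1j_m$ is an edge. By induction on the
length, every cycle spans a complete graph. Therefore every block is complete. On a
block, the numbers $1/A_{ij}$ satisfy the Pl\"ucker relations by continuity.
\end{proof}

\begin{lem}\label{L2}
The degree of $\bA_n$ is $d_n=(n-2)!\,C_{n-2}$.
\end{lem}

\begin{proof}
Clearly $d_2=1$. For $n\geq3$ we intersect with the hyperplane $A_{12}=0$. By
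Lemma~\ref{L1}, the matrices with a given graph form a set of dimension at most
$\sum_Q(2|Q|-3)$. This sum is at most $2n-4$ for an incomplete graph. It equals
$2n-4$ only for a connected graph with two blocks $I\cup v$ and $J\cup v$. We may
assume that $1\in I$ and $2\in J$.

Near a matrix with this graph define $b_j=A_{jv}$, $e=A_{12}/(b_1b_2)$, $x_1=x_2=0$,
and for the other indices put $x_i=b_ib_1/A_{i1}$ on $I$ and $x_j=b_jb_2/A_{j2}$ on
$J$. On $\bA_n$ we have $A_{ij}=b_ib_j/(x_i-x_j)$ inside $I$ and inside $J$, and
\[
A_{ij}=\frac{b_ib_j\,e}{1+e(x_i-x_j)},\qquad i\in I,\ j\in J.
\]
So these $2n-3$ functions are local coordinates on $\bA_n$, and $A_{12}$ vanishes to
first order along $\bA_{I\cup v}\times\bA_{J\cup v}$. Summing over $v,I,J$ we get
\[
d_n=(n-2)\sum_{l=0}^{n-3}\binom{n-3}{l}d_{l+2}\,d_{n-1-l}.
\]
This is the Catalan recursion for $d_n/(n-2)!$.
\end{proof}

Put $u_j=b_j\lambda_j$ and write $s=u_j/(z-q_j)+u_j^0+u_j^1(z-q_j)+\cdots$. Let
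$P=\{c+1,\ldots,n\}$ and $k=n-c$. Let $Z$ be the set of $(q,u)$ such that the $q_j$
are distinct, the $u_j$ are non-zero and span $\C^2$, and $u_j^0=0$ for $j\in P$.

\begin{lem}\label{L3}
Let $c\neq1$. At a generic point of each component of $Z$ the following hold.

{\rm(a)} The equations $u_j^0=0$ have rank $2k$ if $c\geq2$, and rank $2n-3$ if
$c=0$. They define $Z$ transversally, with dimension $n+2c$ or $n+3$ respectively.

{\rm(b)} The spinor has no zeros.

{\rm(c)} If $c=0$, the Gauss map has local degree exactly two at each end.
\end{lem}

\begin{proof}
Fix $q$. Let $K$ be the space of scalar functions $\sum\gamma_j/(z-q_j)$ with zero
constant terms at $q_j$, $j\in P$. Let $T\subset K$ consist of the functions which
have poles only at these points and zero constant terms at all $n$ points. By
skew-symmetry, $T$ is the space of linear relations among the equations of $K$. So
$\dim K=c+\rho$, where $\rho=\dim T$. The fiber of $Z$ over $q$ is open in $K^2$. A
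component contains the whole fiber through its generic point, so we may take $s$
generic in $K^2$.

(a) Consider a relation $\sum_{j\in P}[\chi_j,du_j^0]=0$. Put $\chi_j=0$ for
$j\notin P$ and $\psi=\sum\chi_j/(z-q_j)$. The coefficients of the $du_j$ vanish
exactly when $\psi\in T^2$. The coefficient of $dq_j$ is
\begin{equation}\label{dq}
[\chi_j,u_j^1]-[\chi_j^1,u_j],
\end{equation}
where $\chi_j^1$ is the coefficient of $z-q_j$ in $\psi$. For $\psi\in T^2$ this is
half the residue at $q_j$ of
\[
\Omega(\psi)=[\psi,s']-[\psi',s]=\Wr(\psi_1,s_2)+\Wr(s_1,\psi_2),
\qquad \Wr(f,\tilde f)=f\tilde f'-f'\tilde f.
\]
This function has at most simple poles and vanishes at $\infty$. So the relations
form the kernel of $\Omega$ on $T^2$, and we may assume $\rho>0$.

Choose a basis $f_0,f_1,\ldots$ of $K$ such that $f_i$ vanishes to order $i$ at a
generic point and $f_0,\ldots,f_{\rho-1}$ span $T$. For $i\neq j$ the order of
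$\Wr(f_i,f_j)$ is $i+j-1$. If $c\geq2$, take $s=(f_0+f_\rho,\,f_{c+\rho-1})$. The
$2\rho$ functions $\Wr(s_1,f_i)$ and $\Wr(f_i,s_2)$, $i<\rho$, have distinct orders,
so $\Omega$ is injective. If $c=0$, take $s=(f_0,f_{\rho-1})$. The orders
$0,\ldots,2\rho-4$ occur, so the kernel has dimension at most three. The same bounds
hold for generic $s$. For $c=0$ the balance shows that the equations are a section of
a bundle of rank $2n-3$, and (a) follows.

(b) A zero $z_0$ of a generic $s\in K^2$ is a common zero of $K$. After a change of
parameter, $z_0\neq\infty$. Evaluation at $z_0$ is then a combination of the
equations of $K$. Equivalently, some function
$f=1/(z-z_0)+\sum_{j\in P}\gamma_j/(z-q_j)$ has zero constant terms at all $q_j$. The
residue theorem for $f^2$ shows that its constant term at $z_0$ is also zero. The
spinors $s+f\chi$, $\chi\in\C^2$, then give a family with one more planar end, of
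dimension $\dim Z+2$. By (a), such a family has dimension at most $\dim Z+1$.

(c) The local degree at $q_j$ is at least two, and equals two if
$[u_j,u_j^1]\neq0$. Suppose that $[u_j,u_j^1]=0$ on a component. Then, on $K$, the
coefficient of $z-q_j$ is a fixed multiple of the residue at $q_j$. So \eqref{dq}
vanishes for all $\psi\in T^2$, and $\partial/\partial q_j$ lifts to a tangent vector
of $Z$ at a generic point. Hence $q_j$ can move in $Z$ while the other $q_i$ stay
fixed.

Let $K'$ be the space $K$ for the other $n-1$ points. It contains $[u_j,s]\neq0$. For
$f\in K'$ the residue theorem for $fs$ gives $f(q_j)=0$. This leaves only finitely
many positions for $q_j$, a contradiction.
\end{proof}

To pass from $(q,u)$ to $(A,\lambda)$ we add $n$ rescalings and remove three
parameters for ${\rm SL}(2,\C)$. So the corresponding set of pairs $(A,\lambda)$ has
dimension $2n$ if $c=0$, and $2n+2c-3$ if $c\geq2$. For $c\geq2$ let $\mathcal V_P$ be
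the set of $(\lambda,\mu)$ with pairwise non-proportional $\lambda_j$, with
$\mu\in V_\lambda$, and with $\mu_j=0$ for $j\in P$. It is irreducible, also of
dimension $2n+2c-3$.

\begin{lem}\label{L4}
{\rm(a)} For generic $\lambda$, the only $A\in\bA_n$ with $A\lambda=0$ is $A=0$. The
map $\bA_n\to V_\lambda$, $A\mapsto A\lambda$, is finite of degree $d_n$.

{\rm(b)} For generic $(\lambda,\mu)\in\mathcal V_P$, the equation $A\lambda=\mu$ has a
constant finite number $N(c,k)$ of solutions in $\cA_n$. They are simple, and their
spinors have no zeros. Each solution in $\bA_n$ is such a solution for a subset
$S\supset\{1,\ldots,c\}$, extended by zeros.
\end{lem}

\begin{proof}
(a) The set of $(A,\lambda)$ with $A\in\cA_n$ and $A\lambda=0$, where the
$\lambda_j$ are non-zero and span $\C^2$, has dimension at most $2n$. It is invariant
under multiplication of $A$ by constants, so its projection misses a generic
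$\lambda$. Apply this to each block, using \eqref{blocks} and Lemma~\ref{L1}. A linear
map which vanishes on a cone only at the vertex is finite on it. The dimensions are
equal, so its degree is that of the cone.

(b) The first two assertions follow from Lemma~\ref{L3}, the equality of dimensions,
and generic smoothness. Let $A\in\bA_n$ be a solution, and let $S$ be the set of
non-isolated vertices. It contains $1,\ldots,c$. If $S$ is not a single block, the
indices split as $I\sqcup\{v\}\sqcup J$, where $I$ and $J$ meet $S$ and no edge joins
$I$ to $J$. By \eqref{branch} and (a), neither $I$ nor $J$ is contained in $P$. So
there are $i\in I$ and $j\in J$ with $i,j\leq c$. The linear condition in
\eqref{branch} fails for the vector with $\mu_i=\lambda_j$, $\mu_j=-\lambda_i$ and all
other components zero. Hence it fails for generic $\mu$, a contradiction.
\end{proof}

\section{Preliminaries on small ends}

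Let $B$ be a set with $h$ elements, and let $\lambda_i,\eta_i\in\C^2$, $i\in B$, be
generic. We add one end $*$ with variable $\lambda_*=\ell\neq0$. Let $Y_B$ be the
variety of pairs $(A,\ell)$, $A\in\bA_{B\cup*}$, modulo rescaling at $*$. It is a
bundle of cones over $\bP^1$, of dimension $2h$. Let $\bP Y_B$ be its fiberwise
projectivization.

The components $\mu_i$, $i\in B$, are linear in the $A_{ij}$ and the vectors
$A_{i*}\ell$. By \eqref{branch}, they satisfy
$\sum_B[\ell,\lambda_i][\ell,\mu_i]=0$. For $h\geq2$ this equation defines a bundle of
rank $2h-1$ over $\bP^1$,
\begin{equation}\label{V}
V=\ker\bigl(\mathcal O^{2h}\to\mathcal O(2)\bigr).
\end{equation}
So $\mu_B$ is a section of $V\otimes\mathcal O_{\bP Y_B}(1)$.

A \emph{catenoidal bubble} on $B$ is a point of $Y_B$ with $\mu_B=\eta$. A
\emph{planar bubble} on $B$ is a point of $\bP Y_B$ with $A$ Cauchy and $\mu_B=0$. The
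class of $\ell$ in $\bP^1$ is the \emph{direction} of the bubble. We write spinors of
bubbles in the form \eqref{infty}, and put
\[
\kappa_B(\ell)=\sum_{i\in B}[\ell,\lambda_i][\ell,\eta_i].
\]

\begin{lem}\label{L5}
{\rm(a)} The number of catenoidal bubbles is $G_1=1$ for $h=1$, and $G_h=2d_{h+1}$ for
$h\geq2$. They are Cauchy matrices and simple solutions.

{\rm(b)} There is a constant finite number $W_h$ of planar bubbles. They are simple
zeros of $\mu_B$, their spinors have no zeros, and
$\sum b_iq_i[\ell,\lambda_i]\neq0$.

{\rm(c)} Each zero of $\mu_B$ in $\bP Y_B$ is a planar bubble on a subset of $B$,
extended by zeros.
\end{lem}

\begin{proof}
(a) The map $Y_B\to\C^{2h}$ is between varieties of equal dimension, so its generic
fiber consists of simple points with $A$ Cauchy. For $h=1$ the equation is
$b_1\ell=\eta_1$. For $h\geq2$, the direction must be one of the two roots of
$\kappa_B$, and the balance then determines $\mu_*$. The resulting data on $B\cup*$
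are generic, so each root gives $d_{h+1}$ solutions by Lemma~\ref{L4}(a).

(b) Here $\mu_*=0$ by \eqref{branch}. The solutions $(A,\lambda)$ form a set of
dimension $2h+2$, which drops to $2h$ modulo proportionality and rescaling at $*$. So
Lemma~\ref{L3} and generic smoothness apply to its projection to $\lambda_B$. The last
sum is the coefficient of $z^{-2}$ in $[\ell,s]$ at $\infty$. It is non-zero by
Lemma~\ref{L3}(c).

(c) By \eqref{blocks} and Lemma~\ref{L4}(a), every block contains $*$. Two blocks would
give planar bubbles with the same direction on disjoint subsets $B',B''$. This is not
generic, because we can move the directions on $B'$ by applying an element of
${\rm SL}(2,\C)$ to $\lambda_{B'}$ alone.
\end{proof}

Put $G(x)=\sum G_hx^h/h!$ and $W(y)=\sum W_hy^h/h!$. Define a formal series $\phi$
without constant term, and numbers $m(d,r)$, by
\begin{equation}\label{phi}
\phi(x)=G(x)+2W\bigl(xe^{\phi(x)}\bigr),\qquad
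\sum_{r\geq0}m(d,r)\frac{x^r}{r!}=e^{d\phi(x)}.
\end{equation}
The next lemma says that $r$ small ends can be attached in $m(d,r)$ ways to a surface
whose Gauss map has degree $d$.

Let $S$ and $R$ be disjoint sets, $|S|=d+1\geq2$, $|R|=r$. Let $A^\tau\in\cA_S$ and
$\lambda_j=\lambda_j^\tau$, $j\in S$, depend holomorphically on $\tau$ near
$0\in\C^e$. Assume that the spinor $s^0$ at $\tau=0$ has no zeros. Let
$f(\tau,\mu_S,\ep)$ be holomorphic with values in $\C^e$, and let
$f(\tau,A^\tau\lambda^\tau,0)$ have a simple zero at $\tau=0$. We consider the
following system for $(\tau,A)$, with $A\in\cA_{S\cup R}$ and $\mu=A\lambda$:
\begin{equation}\label{system}
A|_S=A^\tau,\qquad f(\tau,\mu_S,\ep)=0,\qquad \mu_i=\ep\eta_i\quad(i\in R).
\end{equation}

\begin{lem}\label{L6}
Let $(\lambda_i,\eta_i)_{i\in R}$ be generic, and put $\ep=\xi^{2^r}$. Then
\eqref{system} has $m(d,r)$ solutions which are holomorphic in $\xi$, are distinct for
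small $\xi\neq0$, and tend to $(0,A^0)$, where $A^0$ is extended by zeros. Every
sequence of solutions tending to this point, with $0\neq\xi\to0$, eventually consists
of these solutions.
\end{lem}

\begin{proof}
For non-empty $B\subset R$ let $\Sigma_B\subset\bP^1$ be the finite set of directions
of the catenoidal bubbles on $B$ and of the planar bubbles on subsets of $B$. It moves
with $(\lambda_B,\eta_B)$ under ${\rm SL}(2,\C)$. So for generic data $\Sigma_B$ avoids
\begin{itemize}
\item the limit normals of $s^0$, the critical values of its Gauss map, and the value
of this map at $\infty$;
\item the set $\Sigma_{B'}$ and the critical values of the Gauss maps of planar
bubbles on $B'$, whenever $B'\cap B=\varnothing$.
\end{itemize}
The latter critical values include all limit normals of these bubbles. We may also
assume that $\kappa_B\neq0$ at the direction of each planar bubble on a subset of $B$.

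\smallskip
\emph{Step 1. Decorations.} A \emph{decoration} of a spinor by $R$ is defined
recursively. It is a partition of $R$ into \emph{clusters} $B$, and for each cluster
one of the following:
\begin{itemize}
\item a catenoidal bubble on $B$;
\item a planar bubble on a subset $B'\subset B$, a sign $\pm$, and a decoration of
this bubble by $B\setminus B'$.
\end{itemize}
In both cases we also choose a point $z_B$ where the Gauss map of the given spinor
equals the direction of the bubble. The points $z_B$ are finite and distinct, and are
neither ends nor critical points. The Gauss map of $s^0$ has degree $d$, and that of a
planar bubble on $B'$ has degree $|B'|$. By the exponential formula and \eqref{phi},
$s^0$ has $m(d,r)$ decorations by $R$.

\smallskip
\emph{Step 2. Each decoration gives a solution.} Choose $q_j,b_j$, $j\in S$,
holomorphic in $\tau$. The remaining unknowns are $q_i,b_i$, $i\in R$. The clusters
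form a forest, and we change variables from the top down.

Suppose that in the current coordinate the equations of a cluster $B$ read
$\mu_i=\ep_B\eta_i$, where $\ep_B$ is $\xi^{2^\nu}$ times an invertible holomorphic
function of the earlier variables. At the top level $\ep_B=\ep$. Let $s^B$ be the
spinor with the terms of $B$ omitted. Choose an index $i_0$ of the bubble and
substitute
\begin{equation}\label{subst}
z=q+\delta\hat z,\qquad q_i=q+\delta\hat q_i,\qquad b_i=\delta\hat b_i\quad(i\in B),
\qquad \hat q_{i_0}=0,
\end{equation}
with $q$ near $z_B$. Then $\mu_i=\delta\hat\mu_i$, where
\begin{equation}\label{hat}
\hat\mu_i=\hat b_i\Bigl(s^B(q+\delta\hat q_i)
+\sum_{j\in B\setminus i}\frac{\hat b_j\lambda_j}{\hat q_i-\hat q_j}\Bigr).
\end{equation}

For a catenoidal bubble put $\delta=\ep_B$. The equations become
$\hat\mu_i=\eta_i$, with the $2|B|$ unknowns $q,\hat q_i,\hat b_i$.

For a planar bubble on $B'$ put $\hat b_{i_0}=1$ and $\delta=\xi^{2^{\nu-1}}\omega$.
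The clusters in $B\setminus B'$ are treated in the coordinate $\hat z$, with
$\ep_B/\delta$ in place of $\ep_B$. There remain the $2|B'|$ equations
$\hat\mu_i=(\ep_B/\delta)\eta_i$, $i\in B'$, for $q$, $\omega$ and the
$\hat q_i,\hat b_i$, $i\in B'\setminus i_0$. Put $\ell=s^B(q)$ and choose $i_1\in B'$
with $[\ell,\lambda_{i_1}]\neq0$. We keep $2|B'|-1$ of these equations, and replace the
one for $[\ell,\hat\mu_{i_1}]$ by
\[
\sum_{i\in B}[\ell,\lambda_i][\ell,\hat\mu_i]=(\ep_B/\delta)\,\kappa_B(\ell).
\]
This is an equivalent system. The terms coming from the sum in \eqref{hat} cancel by
skew-symmetry. After division by $\delta$ we obtain the holomorphic equation
\begin{equation}\label{force}
[s^B,(s^B)'](q)\sum_{i\in B}\hat b_i\hat q_i[\ell,\lambda_i]+O(\delta)
=\frac{\ep_B}{\delta^2}\,\kappa_B(\ell).
\end{equation}
Here $\ep_B/\delta^2$ is $\omega^{-2}$ times an invertible function of the earlier
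variables.

All equations are now holomorphic at $\xi=0$. At $\xi=0$ the first equation is
$f(\tau,A^\tau\lambda^\tau,0)=0$. The equations of a cluster involve only its own
variables and those above it, and $s^B$ becomes the spinor which the cluster
decorates. So the Jacobian is block triangular.

Since $z_B$ is not critical, the Gauss map is a local coordinate there. Hence the
variables of a catenoidal cluster are local coordinates on $Y_B$, and its block is
invertible by Lemma~\ref{L5}(a). The variables of a planar cluster other than $\omega$
are local coordinates on $\bP Y_{B'}$. The $2|B'|-1$ equations that we kept do not
involve $\omega$ at $\xi=0$, and have a simple zero by Lemma~\ref{L5}(b). In
\eqref{force} only the terms with $i\in B'$ survive. The left side is non-zero by
Lemma~\ref{L5}(b), and $\kappa_B(\ell)\neq0$. So there are two simple roots
$\pm\omega_0$, and the sign in the decoration selects one of them. The implicit
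function theorem now gives a unique solution near this point for small $\xi$.

\smallskip
\emph{Step 3. There are no other solutions.} Take a sequence as in the lemma. We pass
to subsequences freely. Group the indices of $R$ according to the limits of the $q_i$.
For this paragraph use a coordinate in which these limits are finite; then $b_i\to0$.
For a group $B$ with limit $z_B$ we have
\begin{equation}\label{group}
\mu_i=\sum_{j\in B}A_{ij}\lambda_j+A_{i*}\bigl(\ell+o(1)\bigr),\qquad i\in B.
\end{equation}
If $z_B$ is not an end of $s^0$, then $A_{i*}=b_i$ and $\ell=s^0(z_B)$. If it is the
end $q_l$, then $A_{i*}=A_{il}$ and $\ell=\lambda_l$. In both cases the matrix on
$B\cup*$ is Cauchy. Divide it by its norm and pass to the limit. We get a non-zero
$\hat A\in\bA_{B\cup*}$ with $(\hat A\lambda)_i=\gamma\eta_i$ for $i\in B$, where
$\gamma\in\C$ is the limit of $\ep$ divided by the norm. By Lemma~\ref{L5}, the class of
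$\ell$ is in $\Sigma_B$. In particular $z_B$ is not an end, and it is finite in the
original coordinate.

If $\gamma\neq0$, then $\hat A/\gamma$ is a catenoidal bubble. It is a Cauchy matrix,
so the variables \eqref{subst} with $\delta=\ep$ converge to those of this bubble.

If $\gamma=0$, then $\hat A$ is a planar bubble on some $B'\subset B$. Make the
substitution \eqref{subst} with $\delta=b_{i_0}$. Then $\ep/\delta\to0$, the variables
of $B'$ converge to those of the bubble, and $\hat b_i\to0$ for $i\in B\setminus B'$.
Group these remaining indices according to the limits of the $\hat q_i$. A group $B''$
with limit $\infty$ would satisfy \eqref{group} in the new variables with the same
$\ell$, by \eqref{hat}. Then the direction of the bubble would lie in $\Sigma_{B''}$,
which we have excluded. So all $\hat q_i$ are bounded. We can now repeat the argument
with the bubble in place of $s^0$, $B\setminus B'$ in place of $R$, and $\ep/\delta$
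in place of $\ep$. Finally, \eqref{force} shows that $\omega$ tends to one of
$\pm\omega_0$.

Thus the subsequence determines a decoration, and its variables converge to the point
found in Step~2. By uniqueness it eventually coincides with the corresponding
solution. The decoration is recovered from the solution by these limits, so different
decorations give different solutions.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec5}

The first assertion is contained in Lemma~\ref{L4}(a). By Lemma~\ref{L5}(b), the number
in the second assertion is $W_{n-1}$. We find $W_h$ by counting the zeros of the
section $\mu_B$ in two ways. Let $h=|B|\geq2$.

Let $H$ be the class of $\mathcal O_{\bP Y_B}(1)$, and $\Pi$ the class of a fiber over
$\bP^1$. The zeros are isolated by Lemma~\ref{L5}(c). So by \eqref{V} and
\cite[Section~14.1]{F}, the sum of their multiplicities is
\[
U_h=\int c_{2h-1}\bigl(V\otimes\mathcal O(1)\bigr)
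=\int H^{2h-1}-2\int\Pi H^{2h-2}=\int H^{2h-1}-2d_{h+1}.
\]

To compute $\int H^{2h-1}$, consider the bundles of cones $\bA_{h+1}$ over $\bP^1$ in
which $A_{ij}$ takes values in $\mathcal O(-e_i-e_j)$. The integral is the value at
$(e_j)$ of the equivariant push-forward of $H^{2h-1}$ for the rescaling torus
\cite{EG}. So it is a linear form in the $e_j$, and it is symmetric. When all $e_j=1$,
the projectivized bundle is a product, and $H$ is the hyperplane class of the fiber
plus $2\Pi$. The integral is then $2(2h-1)d_{h+1}$. Our bundle has $e_*=1$ and all
other $e_j=0$, so its integral is $2(2h-1)d_{h+1}/(h+1)$. By Lemma~\ref{L2},
\begin{equation}\label{U}
U_h=(h-1)!\,(C_h-2C_{h-1}).
\end{equation}

Now take a zero given by a planar bubble on $B'\subset B$, with $|B'|=l$. Trivialize
the bundle near it by normalizing $\ell$ and $A_{i_0*}$, $i_0\in B'$, and omitting one
component of $\mu_{B'}$, as in Step~2 above. The multiplicity of the zero is the
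number of nearby solutions of $\mu=\ep\eta$ in this trivialization, for generic $\eta$
and small $\ep\neq0$. These solutions are Cauchy matrices, because the boundary has
smaller dimension. Apply Lemma~\ref{L6} with $S=B'\cup*$ and $R=B\setminus B'$, taking
for $\tau$ local coordinates on $\bP Y_{B'}$. It shows that the multiplicity is
$m(l,h-l)$. Therefore
\[
U_h=\sum_l\binom hl W_l\,m(l,h-l).
\]
Put $U(x)=\sum_{h\geq2}U_hx^h/h!$ and $y=xe^{\phi(x)}$. Since $W_1=0$, this identity
and \eqref{phi} give
\begin{equation}\label{WU}
W(y)=U(x),\qquad \phi=G+2U.
\end{equation}

Put $t=xC(x)$, so that $x=t-t^2$ and $C=1/(1-t)$. Lemma~\ref{L5}(a) and \eqref{U} give
\[
xG'(x)=t+t^2,\qquad xU'(x)=\frac{t^3}{1-t},\qquad
1+x\phi'(x)=\frac{1+t^3}{1-t}.
\]
Hence $d\phi/dt=(1+t^2)(1-2t)/(1-t)^2$. Integrating, we obtain
\begin{equation}\label{param}
e^{-\phi}=(1-t)E(t),\qquad t=yE(t).
\end{equation}
By \eqref{WU},
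\[
\sum_h\frac{W_h}{(h-1)!}\,y^h=yW'(y)=\frac{xU'(x)}{1+x\phi'(x)}=\frac{t^3}{1+t^3}.
\]
Lagrange inversion yields
\[
\frac{W_h}{(h-1)!}=\frac1h\,[t^{h-1}]\,\frac{3t^2E(t)^h}{(1+t^3)^2},
\]
which is \eqref{w} for $h=n-1$.

The values $w_4,\ldots,w_7$ are computed directly. Let $n\geq8$. By \eqref{E}, the
series $(n-1)\log E-2\log(1+t^3)$ has positive coefficients at all $t^j$, $j\geq2$. The
same is then true of its exponential, so $w_n>0$. The proof of Theorem~\ref{thm1} is
complete.

\section{Proof of Theorem~\ref{thm2}}

Take generic $(\lambda,\mu)\in\mathcal V_P$ and generic $\eta\in V_\lambda$. Since
$c\geq2$, the components $\eta_j$, $j\in P$, are unconstrained. By Lemma~\ref{L4}(a),
for small $\ep\neq0$ the equation $A\lambda=\mu+\ep\eta$ has exactly $d_n$ solutions
in $\bA_n$, all of them in $\cA_n$. As $\ep\to0$ they tend to solutions of
$A\lambda=\mu$, because a finite map is proper.

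By Lemma~\ref{L4}(b), there are $\binom kl N(c,l)$ such limit solutions whose support
$S$ contains $l$ planar ends. Near each of them apply Lemma~\ref{L6}. For $\tau$ take
local coordinates on $\cA_S$. For $f$ take the equations indexed by $S$, omitting
three which follow from the others by the balance. Then $m(c+l-1,k-l)$ solutions tend
to this point. Therefore
\[
d_{c+k}=\sum_l\binom kl N(c,l)\,m(c+l-1,k-l).
\]
By Lemma~\ref{L2} and \eqref{phi}, this means
\[
C^{(c-2)}(x)=e^{(c-1)\phi(x)}\sum_lN(c,l)\frac{y^l}{l!}.
\]
Together with \eqref{param}, this is \eqref{N}.

We pass to real data. The excluded subset of $\mathcal V_P$ can be taken invariant
under the $n$ rescalings, and its dimension is less than $2n+2c-3$. Consider the map
given by $F_j=4\pi\Phi(\lambda_j,\mu_j)$ for $j\leq c$, and by the classes of
$\lambda_j$ for $j\in P$. The image of the excluded set has dimension less than
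$3(c-1)+k$. So it lies in a proper algebraic subset of
$\{\sum F_j=0\}\times(\bP^1)^k$. For real data outside this subset, and for any choice
of signs, \eqref{main} has exactly $N(c,k)$ solutions, and all of them are immersions.

It remains to prove positivity. For $c=2$ the right side of \eqref{N} is $E(t)=t/y$.
Hence
\[
N(2,k)=\frac{k!}{k+1}\,[t^k]\,E(t)^{k+1},
\]
which is positive for $k\neq1$ by \eqref{E}. For $c\geq3$ put
\[
\Psi=\sum_{c,k}N(c,k)\frac{\theta^{c-2}y^k}{(c-2)!\,k!}
=e^{-\phi}\,C(x+\theta e^{-\phi}).
\]
The equation for $C$ gives $\Psi=e^{-\phi}+(y+\theta)\Psi^2$, and $\Psi=E(t)$ at
$\theta=0$. Subtracting these relations we get
\[
(1-2t)(\Psi-E)=\theta\Psi^2+y(\Psi-E)^2.
\]
As a series in $y$, $E(t)$ has non-negative coefficients and $1/(1-2t)$ has positive
ones. Induction on the power of $\theta$ shows that $N(c,k)>0$ for all $c\geq3$ and
$k\geq0$. Theorem~\ref{thm2} follows.

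\section{Application to Willmore spheres}

The Willmore energy of an immersed surface is the integral of the square of its mean
curvature. We use two known facts. Inversion at a point of multiplicity $n$ of a
closed surface lowers this integral by $4\pi n$; compare \cite{LY}. The inversion of
an $n$-noid is a smooth immersion of the sphere exactly when all ends are planar, and
then it is a Willmore sphere of energy $4\pi n$ \cite{B1}. By \cite{B1}, every
non-round Willmore sphere is of this form.

\begin{proof}[Proof of Theorem~\ref{thm3}]
By the first fact, inversion at the origin takes a sphere as in the theorem to a
minimal surface. It has $n$ embedded ends, which are planar by the second fact.
Conversely, each such $n$-noid gives a sphere as in the theorem. The tangent plane of
the $j$-th sheet at the origin is orthogonal to $v_j$, and its orientation is
determined by $v_j$. By Theorem~\ref{thm1}, there are $w_n$ such $n$-noids up to
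proportionality and translation. Each gives one family, parametrized by
$(\C\setminus\{0\})\times\R^3$.
\end{proof}

\end{document}
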